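\documentclass{article}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\blacksquare$\par\medskip}
\newenvironment{remark}{\noindent{\em Remark.}}{\par\medskip}

\newcommand{\imp}{\Rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\timp}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tand}{\mathbin{\tilde{\wedge}}}
\newcommand{\tor}{\mathbin{\tilde{\vee}}}
\newcommand{\ttop}{\tilde{\top}}
\newcommand{\tbot}{\tilde{\bot}}
\newcommand{\tneg}{\tilde{\neg}}
\newcommand{\tfa}{\tilde{\forall}}
\newcommand{\tex}{\tilde{\exists}}
\newcommand{\interp}[1]{\llbracket #1\rrbracket}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\If}{\mathit{if}}
\newcommand{\val}{\mathit{val}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calB}{\mathcal{B}}
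\newcommand{\Bool}{\mathbb{B}}
\newcommand{\keep}{\ltimes}
\newcommand{\below}{\preccurlyeq}
\newcommand{\wbelow}{\trianglelefteq}

\title{One Truth Values Algebra\\ Characterizes Proof Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theory in deduction modulo that has a model in every full, ordered and
complete truth values algebra is called super-consistent. Such theories are
known to enjoy cut elimination and strong normalization. We construct one such
algebra, independent of the theory, in which a theory has a model if and only
if its proofs strongly normalize. This holds for intuitionistic logic with all
its connectives and quantifiers. We also show, answering a question of Dowek,
that super-consistency is not necessary for strong normalization. Neither is
the existence of a pre-model. As an application, strong normalization of proofs
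is preserved by disjoint unions of theories.
\end{abstract}

\section{Introduction}

In {\em Deduction modulo}, a theory is presented by rewrite rules, and the
deduction rules do not distinguish propositions that these rules identify.
Whether cuts can be eliminated then depends on the theory. They can modulo the
rule $P \lra (Q \imp P)$, and they cannot modulo the rule $P \lra (P \imp Q)$.

Several model-theoretic conditions single out well-behaved theories. Dowek and
Werner \cite{DW} proved that proofs strongly normalize when the theory has a
{\em pre-model}, that is, a model valued in reducibility candidates. Dowek
\cite{TVA} observed that these candidates form a {\em truth values algebra}.
Strong normalization thus follows from {\em super-consistency}, the existence
of a model in every full, ordered and complete truth values algebra. Dowek and
Hermant \cite{DH} derived cut elimination from super-consistency directly,
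through an algebra of sequents.

Dowek asked whether super-consistency is also necessary for strong
normalization \cite{Conv,Survey}, and suggested that the notion might have to
be adjusted to become necessary and sufficient \cite{Survey}. The closest
result is due to Cousineau \cite{Cousineau}, who gives a necessary and
sufficient criterion for {\em minimal} Deduction modulo, where the only logical
symbols are $\imp$ and $\forall$.

We settle both points for the whole of intuitionistic logic. We build a full,
ordered and complete truth values algebra $\calV$ such that
\begin{center}
{\em a theory is strongly normalizing if and only if it has a
$\calV$-valued model}
\end{center}
(Theorem \ref{th:main}). In the theorems of \cite{TVA} and \cite{DH}, ``every
algebra'' can therefore be replaced by ``the algebra $\calV$''. The new
hypothesis is strictly weaker than the earlier ones. We give a strongly
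normalizing theory that has no model in the Boolean algebra $\{0,1\}$ (Theorem
\ref{th:sc}), and another that has no pre-model (Theorem \ref{th:pm}). Each has
a single rewrite rule, which is confluent and terminating. For cut elimination
alone, no class of algebras gives an exact criterion (Proposition
\ref{p:nogo}).

The algebra $\calV$ is a completion of the sets of proofs of all the strongly
normalizing theories, taken together. The difficulty comes from $\vee$ and
$\exists$. Their elimination rules have an arbitrary conclusion, so a proof of
one theory can steer the reduction of a proof of another. We show that all such
communication factors through the finite types over the Booleans, and that at
these types no theory defines more functionals than the empty one.

Section \ref{s:prelim} fixes the definitions and introduces an untyped calculus
of programs. Section \ref{s:main} constructs $\calV$ and proves the main
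theorem. Section \ref{s:appl} contains the two counterexamples, two closure
properties of normalizing theories, and a comparison with earlier work.

\section{Theories, Models And Programs}\label{s:prelim}

\subsection{Deduction Modulo}

A {\em theory} is a countable many-sorted first-order language together with a
confluent system of rules, rewriting non-variable terms to terms and atomic
propositions to propositions. We write $\equiv$ for the congruence it
generates. By confluence, $\equiv$ is {\em non-confusing}: two congruent
non-atomic propositions have the same head symbol and congruent immediate
subpropositions. We leave axioms aside. In proofs they are just hypotheses, and
they are automatically valid in $\calV$, where every truth value will be
positive.

Proofs are those of intuitionistic natural deduction modulo $\equiv$
\cite{DW,DH}. The rules are recalled in Figure \ref{f:rules}. A {\em cut} is an
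elimination whose major premise is proved by an introduction, and proof
reduction contracts cuts. As in \cite{DW,DH}, there are no commutative cuts. We
use freely the standard weakening, strengthening, substitution and subject
reduction properties. A theory is {\em strongly normalizing} if no proof, in
any context, has an infinite reduction sequence. It then has {\em cut
elimination}: every provable sequent has a cut-free proof.

\subsection{Truth Values Algebras And Models}

A {\em full truth values algebra} \cite{TVA} is a set $\calB$ with two elements
$\ttop,\tbot$, binary operations $\timp,\tand,\tor$, operations $\tfa,\tex$
from $\wp(\calB)$ to $\calB$, and a set of {\em positive} elements that is
closed under the intuitionistic deduction rules. This last condition always
holds when all the elements are declared positive.

The algebra is {\em ordered and complete} if it is a complete lattice with top
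$\ttop$ and bottom $\tbot$, the set of positive elements is upward closed, and
the operations are monotone, except that $\timp$ is anti-monotone on the left.
For $\tfa$ and $\tex$, monotonicity refers to families compared pointwise.
Complete Heyting algebras, such as $\{0,1\}$, are examples.

A $\calB$-valued structure has a non-empty domain for each sort. It interprets
function symbols by functions and predicate symbols by $\calB$-valued
functions. The denotation $\interp{A}_\phi$ under an assignment $\phi$ is
computed with the operations of $\calB$, for instance
$\interp{\forall x\,A}_\phi=\tfa\{\interp{A}_{\phi+(d/x)}\mid d\mbox{ in the
domain}\}$. The structure is a {\em model} of a theory if congruent expressions
have equal denotations under all assignments. It is enough to check this on the
two sides of each rule. A theory is {\em super-consistent} if it has a model in
every full, ordered and complete algebra.

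\subsection{Programs}

Programs are untyped proof-terms from which first-order terms are erased. They
may contain an inert constant $\star$, similar to Girard's daimon
\cite{Girard}.

\begin{definition}[Program]
Programs are given by the following grammar, where $0\le k\le 2$ and
$1\le j\le k$:
$$t,u ::= \alpha \mid \star \mid \lambda\alpha.t \mid t\,u \mid
\langle t_1,\dots,t_k\rangle \mid p^k_j\,t \mid i^k_j\,t \mid
\delta^k(t;\alpha.u_1,\dots,\alpha.u_k)$$
The {\em introductions} are the programs $\lambda\alpha.t$,
$\langle t_1,\dots,t_k\rangle$ and $i^k_j\,t$. The {\em frames} $F$ are
$\square\,u$, $p^k_j\,\square$ and
$\delta^k(\square;\alpha.u_1,\dots,\alpha.u_k)$. A {\em stack} $E$ is a
possibly empty composition of frames. The {\em redexes} and their contracta are
$$(\lambda\alpha.t)\,u \to (u/\alpha)t \qquad\qquad
p^k_j\langle t_1,\dots,t_k\rangle \to t_j$$
$$\delta^k(i^k_j\,t;\alpha.u_1,\dots,\alpha.u_k) \to (t/\alpha)u_j$$
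Any other program $F[v]$, with $v$ an introduction, is a {\em clash}. A clash
reduces to itself. Reduction may take place anywhere in a program.
\end{definition}

We write $\SN$ for the set of strongly normalizing programs and $\nu(t)$ for
the length of the longest reduction of $t\in\SN$. Thus no reduct of an element
of $\SN$ contains a clash. A program $E[h]$, where $h$ is a variable or
$\star$, is {\em stuck}. Every program is an introduction, or is stuck, or has
the form $E[r]$ where $r$ is a clash or a redex, called its {\em head} redex.

The {\em parts} of an introduction or of a frame are its immediate subprograms,
the hole excepted, in which the variable bound by the construction, if any, is
replaced by $\star$. The parts of a stack are those of its frames. The parts of
a redex $F[v]$ are those of $F$ and of $v$.

\begin{proposition}\label{p:sn}~
\begin{enumerate}
\item $\SN$ is closed under subprograms and reducts. If $\sigma t\in\SN$ for a
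substitution $\sigma$, then $t\in\SN$ and $\nu(t)\le\nu(\sigma t)$. Replacing
free variables by $\star$ changes neither membership in $\SN$ nor $\nu$.
\item An introduction is in $\SN$ if and only if its parts are. A stuck program
$E[h]$ is in $\SN$ if and only if the parts of $E$ are.
\item Let $r$ be a redex with contractum $r'$. Then $E[r]\in\SN$ if and only if
$E[r']$ and the parts of $r$ are in $\SN$.
\item If $t\in\SN$, contracting head redexes leads to a program $t^\circ$ that
is an introduction or is stuck. For all $E$, $E[t]\in\SN$ if and only if
$E[t^\circ]\in\SN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Reduction is stable under substitution and treats $\star$ as a free variable,
which gives (1). The programs of (2) reduce only inside their parts. In (3),
assume $E[r']$ and the parts of $r$ are in $\SN$. Then so are the parts of $E$.
An infinite reduction of $E[r]$ would have to contract the head redex at some
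point, and would then reach a reduct of $E[r']$. The converse follows from (1),
and (4) follows from (3).
\end{proof}

\begin{figure}[t]
\small
$$\renewcommand{\arraystretch}{2.5}
\begin{array}{c}
\dfrac{}{\alpha:A}\ (\alpha:A \mbox{ in } \Gamma)\qquad
\dfrac{}{\star:A}\qquad
\dfrac{\alpha:A\vdash t:B}{\lambda\alpha.t:A\imp B}\qquad
\dfrac{t:A\imp B\quad u:A}{t\,u:B}\\
\dfrac{}{\langle\rangle:\top}\qquad
\dfrac{t:A}{\langle t\rangle:\forall x\,A}\ (x\notin FV(\Gamma))\qquad
\dfrac{t:\forall x\,A}{p^1_1\,t:(\tau/x)A}\\
\dfrac{t_1:A_1\quad t_2:A_2}{\langle t_1,t_2\rangle:A_1\wedge A_2}\qquad
\dfrac{t:A_1\wedge A_2}{p^2_j\,t:A_j}\qquad
\dfrac{t:\bot}{\delta^0(t):C}\\
\dfrac{t:(\tau/x)A}{i^1_1\,t:\exists x\,A}\qquad
\dfrac{t:\exists x\,A\quad \alpha:A\vdash u:C}{\delta^1(t;\alpha.u):C}
\ (x\notin FV(\Gamma,C))\\
\dfrac{t:A_j}{i^2_j\,t:A_1\vee A_2}\qquad
\dfrac{t:A_1\vee A_2\quad \alpha:A_1\vdash u_1:C\quad \alpha:A_2\vdash u_2:C}
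{\delta^2(t;\alpha.u_1,\alpha.u_2):C}
\end{array}$$
\caption{Typing rules. The context $\Gamma$ is implicit, $\tau$ is a term, and
every proposition may be replaced by a congruent one. Without the rule for
$\star$, this is natural deduction modulo.}
\label{f:rules}
\end{figure}

Programs are typed in a theory by the rules of Figure \ref{f:rules}. The rule
for $\star$ does not affect the standard properties listed above. The parts of
a typed program are typed in the same context. By non-confusion, a typed
program contains no clash.

\begin{proposition}\label{p:typed}
A theory is strongly normalizing if and only if all the programs typed in it
are in $\SN$.
\end{proposition}

\begin{proof}
Each reduction step of a proof is a reduction step of its program. Conversely,
this program has no clash and each of its redexes comes from a cut. So a proof
strongly normalizes if and only if its program is in $\SN$.

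Now let $t$ be typed with the help of $\star$. Replace each leaf $\star:A$ by a
new hypothesis, the universal closure of $A$, followed by eliminations of
$\forall$. These hypotheses are closed, so we obtain a proof. If its program is
in $\SN$, then so is $t$, by Proposition \ref{p:sn}(1).
\end{proof}

\subsection{Comparing Programs}

The following preorder is modelled on that of Mason and Talcott \cite{MT}.

\begin{definition}
We write $t\below s$ if $E[\sigma s]\in\SN$ implies $E[\sigma t]\in\SN$, for
all stacks $E$ and substitutions $\sigma$. We write $t\simeq s$ if
$t\below s\below t$. We write $t\wbelow s$ if $\sigma s\in\SN$ implies
$\sigma t\in\SN$, for all $\sigma$.
\end{definition}

These relations are transitive and stable under substitution, and $t\below s$
implies $t\wbelow s$.

\begin{proposition}[Compatibility]\label{p:howe}
All the constructions of programs, binders included, are monotone for $\below$.
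\end{proposition}

\begin{proof}
We use Howe's method \cite{Howe}. Let $H$ be the least relation such that
$t \mathrel{H} f(s_1,\dots,s_n)$ whenever $t\below f(t_1,\dots,t_n)$ and
$t_i\mathrel{H}s_i$ for all $i$. Here $f$ is any construction, variables and
$\star$ being nullary. The relation $H$ is reflexive, contains $\below$ and is
compatible with the constructions, and $t'\below t\mathrel{H}s$ implies
$t'\mathrel{H}s$. By induction on $s$, if $t\mathrel{H}s$ and $\sigma,\sigma'$
are pointwise related by $H$, then $\sigma t\mathrel{H}\sigma's$.

To get $H\subseteq{\below}$, it thus suffices to prove the following. If
$t\mathrel{H}s$, if $E$ and $E'$ are made of the same frames up to $H$-related
subprograms, and if $E'[s]\in\SN$, then $E[t]\in\SN$. We argue by lexicographic
induction on $\nu(E'[s])$, the size of $E'[s]$ and the size of $s$. Write
$s=f(\vec s)$. By definition of $\below$, we may assume $t=f(\vec t)$ with
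$t_i\mathrel{H}s_i$.

If $f$ is an elimination, we move its frame to the stacks, and the third
component decreases. If $f$ is a variable or $\star$, or if it is an
introduction and the stacks are empty, we apply the induction hypothesis to the
parts and use Proposition \ref{p:sn}(2). Otherwise $E'[s]$ has a head redex,
and $E[t]$ has one of the same kind. Their parts and their contracta are
related by $H$, and we conclude by the induction hypothesis and Proposition
\ref{p:sn}(3).
\end{proof}

From now on we use compatibility without mention. We write $t\keep u$ for
$(\lambda\alpha.t)\,u$ and $\If(t;u_1,u_2)$ for
$\delta^2(t;\alpha.u_1,\alpha.u_2)$, with $\alpha$ fresh in both cases. For a
list $\vec w$, the program $t\keep\vec w$ is obtained by iteration. By
Proposition \ref{p:sn}(3), $E[t\keep\vec w]$ is in $\SN$ if and only if $E[t]$
and the programs $\vec w$ are.

\begin{proposition}\label{p:ineq}~
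\begin{enumerate}
\item If $s\to^* t$ then $t\below s$. If $r$ is a redex with contractum $r'$
and parts $\vec w$, then $r\below r'\keep\vec w$.
\item We have $t\below\lambda\alpha.(t\,\alpha)$ for $\alpha$ fresh,
$t\below\langle p^k_1t,\dots,p^k_kt\rangle$ for $k=1,2$, and
$t\below\delta^k(t;\alpha.i^k_1\alpha,\dots,\alpha.i^k_k\alpha)$ for $k=0,1,2$.
\item If $F$ is a frame with parts $\vec w$, in which $\alpha$ is not free,
then $F[\star]\below\star\keep\vec w$, $F[t\keep u]\below F[t]\keep u$ and
$$F[\delta^k(t;\alpha.u_1,\dots,\alpha.u_k)]\below
\delta^k(t;\alpha.F[u_1],\dots,\alpha.F[u_k])\keep\vec w$$
\item If $u\wbelow g$ then $t\keep u\below t\keep g$ and
$u\below\langle\rangle\keep g$.
\item Let $t,u\in\SN$ be closed. Then $t\simeq t^\circ$ and
$\star\below t\below\langle\rangle$. If $t^\circ$ is stuck, then
$t\simeq\star$. If $t\below i^2_ju$, then $t^\circ$ is stuck or has the form
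$i^2_jw$. It has the latter form if $t\simeq i^2_ju$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statements are stable under substitution. So for each inequality we take a
stack $E$ that puts the right-hand side in $\SN$, and show that it does the
same for the left-hand side. Point (1), the first two inequalities of (3) and
the first of (4) follow directly from Proposition \ref{p:sn}.

In the first two inequalities of (2), either $E$ is empty and $t$ is a
subprogram of the right-hand side, or the innermost frame of $E$ forms a redex
whose contraction gives $E[t]$. In the last inequalities of (2) and (3), we
have $t\in\SN$ and may replace $t$ by $t^\circ$. If $t^\circ$ is stuck we use
Proposition \ref{p:sn}(2). Otherwise, as there is no clash, $t^\circ=i^k_jv$
and we use Proposition \ref{p:sn}(3). Every frame clashes with
$\langle\rangle$, so $E$ is empty in the two inequalities that involve
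$\langle\rangle$, and they follow.

The relations $t\simeq t^\circ$, $\star\below t$ and, for $t^\circ$ stuck,
$t\simeq\star$ follow from Proposition \ref{p:sn}(2) and (4). For the last two
claims, put $u_j=\star$ and $u_{3-j}=\langle\rangle$. The stack
$\If(\square;u_1,u_2)\,\star$ puts $i^2_ju$ in $\SN$, and does so for no
introduction of another form. The stack $\square\,\star$ puts the stuck
elements of $\SN$ in $\SN$, but not $i^2_ju$.
\end{proof}

\section{Normalization}\label{s:main}

\subsection{Finite Types}

Let $\Bool$ be the proposition $\bot\vee\bot$. The {\em finite types} are the
propositions built from $\Bool$ with $\imp$. They belong to every language. The
next proposition says that programs typed in different theories can safely be
combined at these types.

\begin{proposition}[Finite types]\label{p:finite}
Let $T,T_1,\dots,T_l$ be strongly normalizing theories and $I_1,\dots,I_l$ be
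finite types. Assume $\beta_1:I_1,\dots,\beta_l:I_l\vdash s:A$ in $T$, and
$\vdash n_i:I_i$ in $T_i$ for each $i$. Then
$(n_1/\beta_1,\dots,n_l/\beta_l)s\in\SN$.
\end{proposition}

\begin{proof}
We show that each $n_i$ behaves like a program that is typed in all theories.

\medskip\noindent{\em Basic programs.}
Call {\em basic} the simply typed programs over the base type $\Bool$ that are
built with variables, abstraction, application, $\If$ at type $\Bool$, and the
three elements of $M_\Bool=\{\star,\ i^2_1\star,\ i^2_2\star\}$. They are typed
in every theory. Let $M_{I\imp J}$ be the finite set of all functions from
$M_I$ to $M_J$. Under a valuation $\rho$ of its variables, a basic program $b$
of type $I$ has an obvious value $\val_\rho(b)\in M_I$, where $\If$ returns
$\star$ when its first argument is $\star$. Let $D_I\subseteq M_I$ be the set
of values of closed basic programs. Our valuations take their values in the
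sets $D_I$, so that $\val_\rho(b)\in D_I$.

Define a relation $t\sim d$ between closed programs and elements of $D_I$. At
type $\Bool$ it means $t\simeq d$. At type $I\imp J$ it means that
$t\,u\sim d(e)$ whenever $u\sim e$. By induction on types, $\sim$ is invariant
under $\simeq$, related programs are in $\SN$, and $\star$ is related to the
value of $\lambda\vec\alpha.\star$. We write $\theta\sim\rho$ when the
substitution $\theta$ and the valuation $\rho$ are pointwise related. By
induction on $b$, with Propositions \ref{p:sn}(3) and \ref{p:ineq}(5),
$\theta\sim\rho$ implies $\theta b\sim\val_\rho(b)$ for every basic $b$.

\medskip\noindent{\em Representatives.}
For each $d\in D_I$ we choose a closed basic program $\hat d$ of value $d$ that
runs every possible test on its arguments. This is done by induction on
$I=J_1\imp\dots\imp J_n\imp\Bool$. Take a closed basic $b$ of value $d$ and let
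$$\hat d=\lambda\alpha_1\dots\lambda\alpha_n.
\big(((b\,\alpha_1\dots\alpha_n)\keep\star)\keep\vec w\big)$$
where $\vec w$ lists the finitely many programs
$\alpha_i\,\hat e_1\dots\hat e_h$ of type $\Bool$. Let $\hat\rho$ substitute
$\widehat{\rho(\alpha)}$ for each $\alpha$. Then $\hat\rho\sim\rho$.

\medskip\noindent{\em Claim.}
Let $\Gamma\vdash s:A$ in a strongly normalizing theory, where all the types in
$\Gamma$ are finite. Let $R$ be a set of valuations of $\Gamma$. Then, for all
$\rho\in R$ and all $\theta\sim\rho$,
\begin{itemize}
\item[(i)] $\theta s\in\SN$,
\item[(ii)] if $A\equiv\bot$, then $\theta s\simeq\star$,
\item[(iii)] if $A\equiv\Bool$, then $\theta s\simeq\val_\rho(b)$, for a basic
program $\Gamma\vdash b:\Bool$ that does not depend on $\rho$ or $\theta$.
\end{itemize}
The set $R$ is finite, and we may assume it is not empty. Each $\hat\rho s$ is
typed in the theory, hence in $\SN$. We argue by lexicographic induction on
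$\max_{\rho\in R}\nu(\hat\rho s)$ and the size of $s$.

{\em Case 1: $s$ is an introduction or has the form $E[\star]$.} The induction
hypothesis applies to the parts, and (i) follows by Proposition \ref{p:sn}(2).
If $s=E[\star]$, then $\theta s\simeq\star$, and we take $b=\star$. If $s$ is
an introduction, then $A\not\equiv\bot$. If moreover $A\equiv\Bool$, then
$s=i^2_jw$ with $w:\bot$. By (ii), $\theta w\simeq\star$, and we take
$b=i^2_j\star$.

{\em Case 2: $s=E[r]$ for a redex $r$ with contractum $r'$.} The induction
hypothesis applies to $E[r']$ and to the parts of $r$. Thus $\theta s\in\SN$
and $\theta s\simeq\theta(E[r'])$, which gives the three properties.

{\em Case 3: $s=E[q]$ with $q=\alpha\,u_1\dots u_m$ and $m$ maximal.} Let the
type of $\alpha$ be $J_1\imp\dots\imp J_n\imp\Bool$. By non-confusion,
$m\le n$, each $u_i$ has type $J_i$, and $E$ is empty if $m<n$.

Fix $i\le m$, and take fresh variables $\vec\gamma$ such that
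$u_i\,\vec\gamma$ has type $\Bool$. Let $R_i$ consist of all the extensions to
$\vec\gamma$ of the elements of $R$. For $\rho\in R$, the program $\hat\rho s$
reduces in $m\ge1$ steps to a program that contains every test
$(\hat\rho u_i)\,\hat e_1\dots\hat e_h$. So the induction hypothesis applies to
$u_i\,\vec\gamma$ and $R_i$, and gives a basic program $b_i$. Property (iii)
for $b_i$ says exactly that $\theta u_i\sim\val_\rho(\lambda\vec\gamma.b_i)$.
Let $q'$ be the basic program obtained from $q$ by replacing each $u_i$ by
$\lambda\vec\gamma.b_i$. Then
$$\theta q\sim\val_\rho(q')\qquad\mbox{for all $\rho\in R$ and
$\theta\sim\rho$.}$$
If $m<n$, this gives (i), and (ii) and (iii) are void.

Assume $m=n$. For $d\in M_\Bool$, let $R_d=\{\rho\in R\mid\val_\rho(q')=d\}$.
For $\rho\in R_d$ and $\theta\sim\rho$, we have $\theta q\simeq d$, hence
$\theta s\simeq\theta(E[d])$. In particular $\hat\rho q\simeq d$. By
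Proposition \ref{p:ineq}(5), $(\hat\rho q)^\circ$ is obtained from $d$ by
replacing $\star$ with some program. Moreover $\hat\rho q$ has a head redex, by
the shape of the representatives. Therefore
$\nu(\hat\rho(E[d]))<\nu(\hat\rho s)$, and the induction hypothesis applies to
$E[d]$ and $R_d$. This gives (i) and (ii). For (iii), let $b'_j$ be the basic
program obtained for $d=i^2_j\star$, and take $b=\If(q';b'_1,b'_2)$. This
choice is also correct on $R_\star$, where $\theta(E[\star])$ is closed, stuck
and in $\SN$, hence $\simeq\star$. The claim is proved.

\medskip
Apply (iii), in $T_i$, to $n_i\,\vec\gamma:\Bool$ and to the set of all
valuations of $\vec\gamma$. We get $n_i\sim d_i$ for some $d_i\in D_{I_i}$. The
proposition is then (i), applied in $T$ to $s$ and the valuation
$\beta_i\mapsto d_i$.
\end{proof}

\subsection{Mixed Programs}

Fix a set of strongly normalizing theories that contains a copy of each of
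them. In this subsection and the next, $T$ and $T'$ range over this set. For
each $T$ and each proposition $A$ of $T$, we reserve infinitely many variables,
called the {\em $T$-variables of type $A$}. These sets of variables are
pairwise disjoint.

\begin{definition}[Pure and mixed programs]
A program is {\em $T$-pure of type $A$} if its free variables are $T$-variables
and it has type $A$ in $T$, in the context they form. A {\em mixed program of
type $A$ in $T$} is a program $(\vec n/\vec\beta)s$, where $s$ is $T$-pure of
type $A$, each $\beta_i$ is a free variable of $s$ of some finite type $I_i$,
and each $n_i$ is $T_i$-pure of type $I_i$ for some $T_i\ne T$.
\end{definition}

\begin{proposition}\label{p:mixed}~
\begin{enumerate}
\item Mixed programs are in $\SN$.
\item The mixed programs of $T$ are closed under the typing rules of $T$, the
context being formed with their free $T$-variables. They are closed under
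substituting a mixed program of $T$ for a $T$-variable of the same type, and
under substituting $\star$ for any variable.
\item If $g$ is mixed of a finite type $I$ in $T'$, then for every $T$ there is
a mixed program $g'$ of type $I$ in $T$ such that $g\below g'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), replace all the free variables by $\star$ and use Propositions
\ref{p:finite} and \ref{p:sn}(1). For (2), choose the variables $\vec\beta$
fresh and perform the operation on the pure components. The $n_i$ contain no
free $T$-variable, so nothing is captured. The types of the $\beta_i$ are
closed, so they do not affect the side conditions.

For (3), a pure program of a finite type is mixed of that type in every theory.
If $g=(\vec n/\vec\beta)s$, this applies to $\lambda\vec\beta.s$ and to each
$n_i$. So $g'=(\lambda\vec\beta.s)\,\vec n$ is mixed in $T$ by (2), and it
reduces to $g$.
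\end{proof}

\begin{definition}[Canonical value]
For a proposition $A$ of $T$, let $[A]_T$ be the set of programs $t$ such that
$t\below g$ for some mixed program $g$ of type $A$ in $T$. Let $\Top$ be the
set of programs $t$ such that $t\wbelow g$ for some mixed program $g$, of any
type in any theory.
\end{definition}

\begin{remark}
In the definition of $[A]_T$ we may assume that every free variable of $g$ is
free in $t$, by substituting $\star$ for the others. We always do so. In the
definition of $\Top$ we may take $g$ in any prescribed theory. Indeed
$g\wbelow\star\,g$, and Proposition \ref{p:mixed}(3) applies to $\star\,g$,
which has type $\Bool$.
\end{remark}

\subsection{The Algebra $\calV$}

Call {\em sums} the propositions $\bot$, $\exists x\,A$ and $A_1\vee A_2$. A
sum of $T$ has respectively $k=0$, $1$ or $2$ {\em branches}, which are sets of
programs. The branch of $\exists x\,A$ is $X_1=\bigcup_\tau[(\tau/x)A]_T$. The
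branches of $A_1\vee A_2$ are $X_j=[A_j]_T$.

\begin{definition}[Candidate]
A {\em candidate} is a set $c$ of programs such that
\begin{itemize}
\item[(C1)] $\star\in c$ and $c\subseteq\Top$,
\item[(C2)] if $t\below s$ and $s\in c$, then $t\in c$,
\item[(C3)] if $t\in c$ and $u\in\Top$, then $t\keep u\in c$,
\item[(C4)] if $P$ is a sum of any theory $T'$, with branches $X_1,\dots,X_k$,
if $m\in[P]_{T'}$, and if $(v/\alpha)u_j\in c$ for all $j\le k$ and $v\in X_j$,
then $\delta^k(m;\alpha.u_1,\dots,\alpha.u_k)\in c$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:cand}
Every set $[C]_T$ is a candidate, and $[\top]_T=\Top$.
\end{proposition}

\begin{proof}
Conditions (C1) and (C2) are clear. Let $u\in\Top$, so that $u\wbelow g'$ with
$g'$ mixed in $T$. By Proposition \ref{p:ineq}(4), $t\below g$ implies
$t\keep u\below g\keep g'$, which gives (C3). Also
$u\below\langle\rangle\keep g'$, which gives $\Top=[\top]_T$.

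Assume the hypotheses of (C4). For $j\le k$, take a fresh $T'$-variable
$\alpha_j$. Its type is $A_j$ if $P=A_1\vee A_2$. It is $(y/x)A$ if
$P=\exists x\,A$, where $y$ is free neither in $P$, nor in $C$, nor in the
types of the free variables of $m$ and $u_1$. As $\alpha_j\in X_j$, we have
$(\alpha_j/\alpha)u_j\below g_j$ with $g_j$ mixed of type $C$ in $T$. We also
have $m\below m_0$ with $m_0$ mixed of type $P$ in $T'$. It suffices to show
that $[C]_T$ contains
$$h=\delta^k(m_0;\alpha_1.g_1,\dots,\alpha_k.g_k)$$
If $T'=T$, then $h$ is mixed of type $C$ by Proposition \ref{p:mixed}(2).

Assume $T'\ne T$. We push the case analysis down to finite types. In
$g_j=(\vec n/\vec\beta)s$, the variable $\alpha_j$ can occur only in the
components $n$ that are $T'$-pure. For each of these, let
$$n^*=\delta^k(m_0;\dots,\alpha_j.n,\dots)$$
with $\star$ in the other branch, if there is one. Let $g_j^*$ be $g_j$ with
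each such $n$ replaced by $n^*$. For $k<j\le2$, let $g_j^*=\star$. Finally let
\begin{align*}
m^*&=\delta^k(m_0;\alpha_1.i^2_1\star,\dots,\alpha_k.i^2_k\star)\\
h^*&=\If(m^*;g_1^*,g_2^*)\keep(\star/\alpha_1)g_1\keep\dots\keep
(\star/\alpha_k)g_k
\end{align*}
The programs $n^*$ and $m^*$ are mixed in $T'$ and have finite types. So
$h^*\in[C]_T$ by Proposition \ref{p:mixed}(3) and (2).

It remains to prove $h\below h^*$. Let $E[\sigma h^*]\in\SN$, where we may
assume that $\sigma$ does not involve the $\alpha_j$. Then $\sigma m_0$, the
$\sigma g_j$ and the parts of $E$ are in $\SN$. If $(\sigma m_0)^\circ$ is
stuck, then $E[\sigma h]\in\SN$ by Proposition \ref{p:sn}(2) and (4).
Otherwise, since $\sigma m^*\in\SN$, we have $(\sigma m_0)^\circ=i^k_jv$ for
some $j$ and some $v\in\SN$. Then $\sigma m^*$ reduces to $i^2_j\star$, and
each $\sigma n^*$ in $\sigma g_j^*$ reduces to $(v/\alpha_j)\sigma n$. Hence
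$E[\sigma h^*]$ reduces to $E[(v/\alpha_j)\sigma g_j]$, which is thus in $\SN$.
By Proposition \ref{p:sn}(3) and (4), $E[\sigma h]\in\SN$.
\end{proof}

In particular $\Top$ is the greatest candidate. Candidates are closed under
arbitrary intersections, the empty intersection being $\Top$. So every set
$X\subseteq\Top$ is contained in a least candidate $\overline X$.

\begin{proposition}\label{p:frame}
Let $c$ be a candidate.
\begin{enumerate}
\item A redex is in $c$ if its contractum is in $c$ and its parts are in
$\Top$.
\item If the parts of a frame $F$ are in $\Top$, then
$F^{-1}c=\{t\mid F[t]\in c\}$ is a candidate.
\end{enumerate}
\end{proposition}

\begin{proof}
Point (1) follows from Proposition \ref{p:ineq}(1), (C3) and (C2). In (2),
$F^{-1}c\subseteq\Top$ because $t\wbelow F[t]$, and (C2) holds by
compatibility. The three inequalities of Proposition \ref{p:ineq}(3), with the
closure properties of $c$, give respectively $\star\in F^{-1}c$, (C3) and (C4).
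\end{proof}

\begin{definition}[The algebra $\calV$]
The algebra $\calV$ is the set of candidates, all declared positive, ordered by
inclusion and equipped with the operations
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{rcl}
\ttop&=&\Top\\
a\timp b&=&\{t\mid t\,u\in b\mbox{ for all }u\in a\}\\
a\tand b&=&\{t\mid p^2_1t\in a\mbox{ and }p^2_2t\in b\}\\
\tfa S&=&\{t\mid p^1_1t\in\bigcap S\}\\
\tbot&=&\overline{\varnothing}\\
a\tor b&=&\overline{\{i^2_1t\mid t\in a\}\cup\{i^2_2t\mid t\in b\}}\\
\tex S&=&\overline{\{i^1_1t\mid t\in\bigcup S\}}
\end{array}$$
\end{definition}

These sets are candidates by Proposition \ref{p:frame}(2), and the monotonicity
conditions are immediate. So $\calV$ is a full, ordered and complete truth
values algebra.

\begin{proposition}[Key lemma]\label{p:key}
In every theory $T$, writing $[A]$ for $[A]_T$,
$$[\top]=\ttop\qquad[\bot]=\tbot\qquad[A\imp B]=[A]\timp[B]$$
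$$[A\wedge B]=[A]\tand[B]\qquad[A\vee B]=[A]\tor[B]$$
$$[\forall x\,A]=\tfa\{[(\tau/x)A]\}_\tau\qquad
[\exists x\,A]=\tex\{[(\tau/x)A]\}_\tau$$
where $\tau$ ranges over the open terms of the sort of $x$.
\end{proposition}

\begin{proof}
The case of $\top$ is in Proposition \ref{p:cand}. For $\imp$, $\wedge$ and
$\forall$, the inclusions from left to right hold because mixed programs are
closed under the elimination rules. The converse inclusions use Proposition
\ref{p:ineq}(2).
\begin{itemize}
\item Let $t\in[A]\timp[B]$, and let $\alpha$ be a fresh $T$-variable of type
$A$. Then $t\,\alpha\below g$ with $g$ mixed of type $B$. So
$t\below\lambda\alpha.g$, which is mixed of type $A\imp B$.
\item Let $t\in[A]\tand[B]$. Then $p^2_jt\below g_j$, with $g_1,g_2$ mixed of
types $A,B$. So $t\below\langle g_1,g_2\rangle$, which is mixed of type
$A\wedge B$.
\item Let $t\in\tfa\{[(\tau/x)A]\}_\tau$. Take $y$ free neither in $A$ nor in
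the types of the free variables of $t$. Then $p^1_1t\below g$ with $g$ mixed of
type $(y/x)A$. As the free variables of $g$ are free in $t$, the program
$\langle g\rangle$ is mixed of type $\forall x\,A$, and
$t\below\langle g\rangle$.
\end{itemize}
Now let $P$ be a sum with branches $X_1,\dots,X_k$. We must show that $[P]$ is
the least candidate $c$ containing the programs $i^k_jv$ for $v\in X_j$. The
set $[P]$ is a candidate and contains them, so $c\subseteq[P]$. Conversely, let
$m\in[P]$. By (C4),
$\delta^k(m;\alpha.i^k_1\alpha,\dots,\alpha.i^k_k\alpha)\in c$. Hence $m\in c$
by Proposition \ref{p:ineq}(2) and (C2).
\end{proof}

\subsection{Normalization And Cut Elimination}

We prove adequacy in a Kripke form, which will be used again in Section
\ref{s:appl}. Let $\calV^\uparrow$ be the full algebra of non-decreasing
sequences $(a_n)_{n\in\mathbb N}$ of candidates, all positive. Its operations
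are computed pointwise, except that
$$(a\timp b)_n=\bigcap_{l\ge n}(a_l\timp b_l)$$
The constant sequences form a copy of $\calV$.

\begin{proposition}[Adequacy]\label{p:adequacy}
A theory that has a model valued in $\calV^\uparrow$, in particular a model
valued in $\calV$, is strongly normalizing.
\end{proposition}

\begin{proof}
Let $\Gamma\vdash t:A$. We show, by induction on the derivation, that
$\theta t\in(\interp{A}_\phi)_n$ for all $n$, $\phi$ and $\theta$ such that
$\theta\alpha\in(\interp{B}_\phi)_n$ for each $\alpha:B$ in $\Gamma$.
Conversions are harmless, as congruent propositions have the same denotation.
The rules for variables, $\star$, $\langle\rangle$, application, $p^k_j$ and
$i^k_j$ follow from the definitions, with the usual equality
$\interp{(\tau/x)B}_\phi=\interp{B}_{\phi+(\interp{\tau}_\phi/x)}$.

Consider $\lambda\alpha.t:B\imp C$. Let $l\ge n$ and
$u\in(\interp{B}_\phi)_l$. The hypothesis on $\theta$ still holds at $l$, so
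$(u/\alpha)\theta t\in(\interp{C}_\phi)_l$. The same holds for $\star$ in place
of $u$, so the parts of the redex $(\lambda\alpha.\theta t)\,u$ are in $\Top$.
By Proposition \ref{p:frame}(1), this redex is in $(\interp{C}_\phi)_l$. The
introductions of $\wedge$ and $\forall$ follow from Proposition
\ref{p:frame}(1) in the same way. For $\forall$, the induction hypothesis is
used with every $\phi+(d/x)$, which the side condition allows.

Consider $\delta^k(t;\alpha.u_1,\dots,\alpha.u_k):C$, and let
$c=(\interp{C}_\phi)_n$. By the induction hypothesis, $\theta t$ is in the
least candidate containing the programs $i^k_jv$ for $v\in Y_j$. Here $Y_j$ is
the candidate of the $j$th disjunct, or the union of the candidates of the
instances of the existential proposition. Domains are non-empty, so
$\star\in Y_j$. The induction hypothesis also gives
$(v/\alpha)\theta u_j\in c$ for all $v\in Y_j$, using the side condition when
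$k=1$. So the frame
$F=\delta^k(\square;\alpha.\theta u_1,\dots,\alpha.\theta u_k)$ has its parts
in $\Top$. By Proposition \ref{p:frame}, $F^{-1}c$ is a candidate and contains
the programs $i^k_jv$. Hence it contains $\theta t$.

Taking $\theta\alpha=\star$ for all $\alpha$, we get $\theta t\in\Top$. By
Proposition \ref{p:mixed}(1), $\Top\subseteq\SN$. Thus $t\in\SN$, and we
conclude by Proposition \ref{p:typed}.
\end{proof}

\begin{theorem}[Normalization and cut elimination]\label{th:main}
A theory is strongly normalizing if and only if it has a model valued in the
full, ordered and complete truth values algebra $\calV$. In particular, if it
has such a model, then every provable sequent has a cut-free proof.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{p:adequacy}. Conversely, let $T$ be strongly
normalizing. We may assume that it belongs to the set of theories fixed above.
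Take as domains the sets of open terms modulo $\equiv$. Interpret each function
symbol by itself, and each predicate symbol $Q$ by
$\vec\tau\mapsto[Q(\vec\tau)]_T$. This is well defined, since $A\equiv B$
implies $[A]_T=[B]_T$. View assignments as substitutions. By induction on $A$
and Proposition \ref{p:key}, $\interp{A}_\phi=[\phi A]_T$. So congruent
expressions have the same denotation.
\end{proof}

\section{Applications}\label{s:appl}

For concrete theories, a simpler variant of $\calV$ is convenient. Let
$\calV_0$ be defined like $\calV$, but with closed programs only, with the set
of closed elements of $\SN$ in place of $\Top$, and without (C4). Condition
(C3) then follows from (C2), as $t\keep u\simeq t$. Propositions \ref{p:frame}
and \ref{p:adequacy} hold for $\calV_0$ and $\calV_0^\uparrow$ with the same
proofs, the steps about (C4) and mixed programs being omitted. In $\calV_0$,
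the candidate $a_1\tor a_2$ consists of the closed programs $t$ such that
$t\below i^2_ju$ for some $j$ and some $u\in a_j$.

\subsection{Super-Consistency Is Not Necessary}

Dowek and Werner \cite{DW} and Hermant \cite{Hermant} have studied forms of
Russell's paradox given by terminating rules. We use such a rule, with a double
negation placed so that the paradox becomes purely classical. The language has
a constant $r$ and a binary predicate symbol $\in$, and $\neg A$ stands for
$A\imp\bot$. Let
$$G(y)=\forall z\,(\neg\neg(y\in z)\imp r\in z)$$

\begin{theorem}\label{th:sc}
The rule
$$r\in r\ \lra\ \forall y\,(G(y)\imp\neg(y\in r))$$
is confluent and terminating. The theory it defines is strongly normalizing and
has no model in the Boolean algebra $\{0,1\}$. In particular, it is not
super-consistent.
\end{theorem}

\begin{proof}
The rule is closed, and its left-hand side does not occur in its right-hand
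side. This gives confluence and termination.

Consider a two-valued model. The proposition $G(r)$ is true in it. If $r\in r$
is true, the right-hand side at $y=r$ makes it false. If $r\in r$ is false,
then $G(y)$ at $z=r$ implies $\neg(y\in r)$, for every $y$. So the right-hand
side is true. Both cases are absurd.

For normalization, we build a model in $\calV_0^\uparrow$, with domain
$\mathbb N\cup\{r\}$. Write $\tneg a$ for $a\timp\tbot$, and consider the
candidates
$$g=\tfa\{\tneg\tneg\ttop\timp\tbot\}\qquad\qquad c=\tfa\{g\timp\tneg\ttop\}$$
Interpret $r\in r$ by the constant sequence $c$. For $y\in\mathbb N$, interpret
$y\in r$ by the constant sequence $\ttop$. For $z\in\mathbb N$ and any $y$, let
$\interp{y\in z}_n$ be $\tbot$ if $n\le z$ and $\ttop$ if $n>z$.

For every sequence $a$, we have $(\tneg a)_n\supseteq\tneg\ttop$, and therefore
$(\tneg\tneg a)_n\subseteq\tneg\tneg\ttop$. Both inclusions are equalities, for
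all $n$, if $a$ is eventually $\ttop$. Hence, for all $y$, $z$ and $n$,
$$\interp{\neg\neg(y\in z)\imp r\in z}_n\supseteq\tneg\tneg\ttop\timp\tbot$$
Equality holds for $z=n$, since $\interp{y\in n}$ is eventually $\ttop$ and
$\interp{r\in n}_n=\tbot$. So $\interp{G(y)}$ is the constant sequence $g$,
whatever $y$ is. It follows that
$\interp{G(y)\imp\neg(y\in r)}_n\supseteq g\timp\tneg\ttop$, with equality for
$y\in\mathbb N$. The right-hand side of the rule thus denotes the constant
sequence $c$, as required.
\end{proof}

Consequently, a class of algebras in each of which all strongly normalizing
theories have a model cannot contain $\{0,1\}$.

\subsection{Pre-Models Are Not Necessary}

We need two facts on pre-models \cite{DW}, whose definition is also recalled in
\cite[Section 2.2]{DM}. First, a theory that has a pre-model is strongly
normalizing. Second, in every pre-model, $\top$ denotes the set of all strongly
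normalizing proof-terms. By the clause for disjunction, $\top\vee\top$ denotes
the same set.

Take a constant $r$ and a ternary predicate symbol $Q$. For $U=\top$ or
$U=\top\vee\top$, let
$$H_U(y)=\forall z\,\forall z'\,
\big(U\imp Q(y,y,z)\imp Q(r,y,z')\imp(Q(r,y,z)\vee Q(r,r,z'))\big)$$
and let $T_U$ be the theory defined by the rule
$$Q(r,r,r)\ \lra\ \forall y\,(H_U(y)\imp\neg Q(y,y,r))$$
This rule is confluent and terminating, for the same reason as the previous
one.

\begin{theorem}\label{th:pm}
The theory $T_\top$ is strongly normalizing and has no pre-model.
\end{theorem}

\begin{proof}
Write $p$ for $p^1_1$, $i_j$ for $i^2_j$ and $t'$ for $p\,(p\,t)$. Let
$o_1(t)=\delta^2(t;\alpha.\alpha,\alpha.\star)$ and
$o_2(t)=\delta^2(t;\alpha.\star,\alpha.\alpha)$. In $T_{\top\vee\top}$, the
programs
\begin{align*}
h&=\langle\langle\lambda\gamma.\lambda\alpha.\lambda\beta.
\If(\gamma;i_1\alpha,i_2\beta)\rangle\rangle\\
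d&=\lambda\alpha.((p\,\alpha)\,h\,\alpha)\\
e&=\big\langle\lambda\gamma.\lambda\alpha.\,
d\ o_2\big(\gamma'\ (i_2\langle\rangle)\ {\star}\
o_1(\gamma'\ (i_1\langle\rangle)\ \alpha\ {\star})\big)\big\rangle
\end{align*}
have types $H_{\top\vee\top}(r)$, $\neg Q(r,r,r)$ and $Q(r,r,r)$, every
elimination of $\forall$ being made with the term $r$. We have
$d\,e\to^+d\,e$. So $T_{\top\vee\top}$ has no pre-model, by Proposition
\ref{p:typed} and the first fact. By the second, neither has $T_\top$.

We now build a model of $T_\top$ in $\calV_0$, with domain $\{r,1,2\}$.
Interpret $Q(r,r,r)$ by a candidate $c$, to be chosen. Interpret $Q(r,r,2)$ and
all the $Q(r,2,z)$ by $\tbot$, and the remaining atoms by $\ttop$. Let $h_y$ be
the denotation of $H_\top(y)$. By monotonicity,
\begin{align*}
t\in h_1&\iff t'\in\ttop\timp\ttop\timp\ttop\timp(\ttop\tor\tbot)\\
t\in h_2&\iff t'\in\ttop\timp\ttop\timp\tbot\timp(\tbot\tor\tbot)
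\end{align*}
so $h_1$ and $h_2$ do not depend on $c$.

We claim that $h_r\subseteq h_1\cup h_2$. Let $t\in h_r$. Taking $z=z'=1$, we
get $t'\,\langle\rangle\,\langle\rangle\,\langle\rangle\below i_jw$ for some
$j$ and some $w\in\ttop$. By Proposition \ref{p:ineq}(5),
$t'\,s\,u\,v\below i_jw$ for all $s,u,v\in\ttop$. If $j=1$, this gives
$t\in h_1$. If $j=2$, let $s,u\in\ttop$ and $v\in\tbot$. Taking $z=1$ and
$z'=2$, we get $t'\,s\,u\,v\in\ttop\tor\tbot$. Either this program is below
some $i_2w_2$ with $w_2\in\tbot$, or it is below both some $i_1w_1$ and $i_2w$.
In the second case it is $\simeq\star$, by Proposition \ref{p:ineq}(5). In both
cases it is in $\tbot\tor\tbot$, and so $t\in h_2$.

By the claim, the candidate $h_r\timp c\timp\tbot$ contains the intersection of
the candidates $h_y\timp\ttop\timp\tbot$ for $y=1,2$. So the right-hand side of
the rule denotes
$\tfa\{h_1\timp\ttop\timp\tbot,\ h_2\timp\ttop\timp\tbot\}$, whatever $c$ is.
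We choose this candidate for $c$.
\end{proof}

\subsection{Combining Theories}

Since all strongly normalizing theories have models in one complete algebra,
these models can be combined and extended. This gives purely syntactic
statements.

\begin{theorem}\label{th:modular}
Let $T_1$ and $T_2$ be strongly normalizing theories.
\begin{enumerate}
\item If they share no function or predicate symbol, then all proofs strongly
normalize modulo the union of their rules. The theories may share sorts.
\item Extend $T_1$ with new predicate symbols $P_i$, each with one rule
$P_i(\vec x_i)\lra A_i$. Assume that the variables $\vec x_i$ are distinct and
include those free in $A_i$, and that the new symbols occur only positively in
the $A_i$. Then all proofs strongly normalize in the extension.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Proposition \ref{p:adequacy} does not use confluence, so it is
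enough to build $\calV$-valued models. The models constructed in Theorem
\ref{th:main} have countably infinite domains, because distinct variables are
not congruent. For (1), identify the two domains of each shared sort by a
bijection, and interpret each symbol as in the model of its own theory. For
(2), the propositions $A_i$ define a monotone map on the complete lattice of
the interpretations of the $P_i$ over the model of $T_1$. It has a fixed point,
by the Knaster--Tarski theorem.
\end{proof}

The fixed point argument is that used in \cite{DW} for positive rewrite
systems. Theorem \ref{th:main} makes it available over any strongly normalizing
theory.

\subsection{Comparison}

A super-consistent theory has a $\calV$-valued model by definition, and a
theory with a pre-model has one by Theorem \ref{th:main} and \cite{DW}.
Theorems \ref{th:sc} and \ref{th:pm} show that neither implication can be
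reversed. Super-consistency is also known to give cut elimination in the
classical sequent calculus \cite{BHH,AH}. This does not extend to our
hypothesis, as the theory of Theorem \ref{th:sc} is classically inconsistent.

Interpreting a proposition by a closure of its set of proofs, with infinitely
many variables of each type, is an idea of Hindley \cite{Hindley}. Cousineau
\cite{Cousineau} introduced complete variants of reducibility candidates. His
result concerns $\imp$ and $\forall$ only, but it allows confusing congruences,
which we do not consider. Condition (C4) is a covering condition, of the kind
used for sums in normalization by evaluation \cite{ADHS}. The shape of mixed
programs is suggested by interpolation for proofs \cite{Cubric}. What is
specific to the present construction is the amalgamation of all theories,
carried out in Propositions \ref{p:finite} and \ref{p:cand}.

One may finally ask for an exact criterion for cut elimination, the conclusion
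of \cite{DH}. An example of Hermant \cite{Hermant,Survey} shows that there is
none of the same form.

\begin{proposition}\label{p:nogo}
There is no class of truth values algebras such that the theories with cut
elimination are exactly those with a model in every algebra of the class. The
same holds with ``some'' in place of ``every''.
\end{proposition}

\begin{proof}
A model of $P\lra(P\imp\top)$ gives a model of $P\lra(P\imp Q)$ in the same
algebra, by interpreting $Q$ as $\ttop$. The second theory proves $\vdash Q$.
This sequent has no cut-free proof, since such a proof would end with an
introduction. So it suffices to check that the first theory has cut
elimination.

Assume that it proves $\Gamma\vdash A$. Under the hypothesis $P$, congruent
propositions are equivalent in pure logic. So $\Gamma,P\vdash A$ has a proof in
pure logic, hence a cut-free one. There the atom $P$ is never the major premise
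of an elimination. Replacing each use of this hypothesis by the proof
$\lambda\alpha.\langle\rangle$ of $P$ therefore creates no cut.
\end{proof}

\subsection{Conclusion}

Super-consistency becomes necessary and sufficient for strong normalization
once the class of algebras is reduced to the single algebra $\calV$. The
notions of truth values algebra and of model need no change. Like a Lindenbaum
algebra, $\calV$ is built from the syntax it describes, and it is not
effective. To prove that a given theory normalizes, smaller algebras such as
$\calV_0$ and $\calV_0^\uparrow$ remain the practical tool.

We have not treated weak normalization, nor reduction with commutative cuts. We
do not know whether each of these properties is also characterized by one
algebra.

\end{document}
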